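\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{\bf A short proof of Terwilliger's theorems on\\
twisted modules for the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,A^*$ be the generators of the $q$-Onsager algebra, and let $L$ be its
Lusztig automorphism. Consider an irreducible module of finite dimension at
least two on which $A,A^*$ are diagonalizable. Terwilliger showed that the
eigenspace decompositions of $A$, $A^*$, $L^{\pm1}(A^*)$ are linked by eight
triangles, each carrying an equitable triple. His proof rests on the
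Chu/Vandermonde summation formula, and on results that Bockting-Conrad derived
from her theory of the double lowering operator. We give a self-contained proof
that needs neither. One identity, $A=aK+a^{-1}HK^{-1}H^{-1}$, is obtained by
comparing adjacent coefficients of a triangular map. The triangles and their
$q$-Weyl relations are then read off from flags. Bockting-Conrad's quadratic
relation, an input to the original proof, becomes a corollary.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main results of
\cite{twist}. We work over an arbitrary field $\mathbb F$, with a nonzero scalar
$q$ that is not a root of unity. We write $[X,Y]=XY-YX$ and
$[X,Y]_q=qXY-q^{-1}YX$.

\begin{definition}
(See \cite[Definition~3.9]{qSerre}.) The \emph{$q$-Onsager algebra}
$\mathcal O_q$ is the unital associative algebra generated by $A,A^*$ subject to
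the \emph{$q$-Dolan/Grady relations}
\begin{align}
[A,[A,[A,A^*]_q]_{q^{-1}}]&=(q^2-q^{-2})^2[A^*,A],\label{eq:DG}\\
[A^*,[A^*,[A^*,A]_q]_{q^{-1}}]&=(q^2-q^{-2})^2[A,A^*].\notag
\end{align}
\end{definition}

\noindent Baseilhac and Kolb \cite[Section~2]{BK} showed that $\mathcal O_q$ has
an automorphism $L$, the \emph{Lusztig automorphism}, given by
\begin{equation}\label{eq:L}
L(A)=A,\qquad
L(A^*)=A^*+\frac{[A,[A,A^*]_q]}{(q-q^{-1})(q^2-q^{-2})}.
\end{equation}

\noindent Throughout, $V$ is an irreducible $\mathcal O_q$-module with
$2\le\dim V<\infty$ on which $A$ and $A^*$ are diagonalizable. Elements of
$\mathcal O_q$ and scalars are identified with their actions on $V$. The theory
of tridiagonal pairs \cite{TD00,augmented} attaches to $V$ a scalar $a$ and four
maps $K,B,K^\dn,B^\dn$. Terwilliger's main results
\cite[Theorems~8.1--8.4]{twist} arrange these maps, and others built from them,
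into eight triangles that connect the eigenspace decompositions of $A$, $A^*$,
$L^{\pm1}(A^*)$. They also assert that each triangle carries an equitable
triple. Theorem~\ref{thm:main} below contains all four results.
\medskip

\noindent The proof in \cite{twist} has three substantial inputs. The first is
the Chu/Vandermonde formula, which is used to expand a map $H$ that implements
$L$ on $V$. The second is the relation
\begin{equation}\label{eq:quad}
aK^2-\frac{a^{-1}q-aq^{-1}}{q-q^{-1}}KB
-\frac{aq-a^{-1}q^{-1}}{q-q^{-1}}BK+a^{-1}B^2=0.
\end{equation}
Bockting-Conrad \cite[Theorem~9.9]{bockting} proved it by building two
$U_q(\mathfrak{sl}_2)$-actions from her double lowering operator $\psi$ and
comparing their Casimir elements. The third is the diagonalizability of
$aK-a^{-1}B$, which she proved with a $q$-exponential in $\psi$
\cite[Lemma~8.1]{qexp}. The sequel \cite{tetra} likewise quotes \eqref{eq:quad}
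and works with basic hypergeometric sums.
\medskip

\noindent We remove all three inputs. The series for $H$ found in
\cite[proof of Proposition~6.1]{twist} is taken here as the \emph{definition} of
a map $G$. Its coefficients obey a two-term recurrence in each index. One
recurrence is in effect used in \cite{twist}. We observe that the two together
make $G$ commute with $A$, and this forces $G=H$ with no sum to evaluate. The
resulting identity places each triangle on three flags, and the $q$-Weyl
relations follow by intersecting these flags. Flags are used to describe
equitable triples in \cite[Section~8]{fduq}. The techniques of intersecting
partial sums of eigenspaces, and of checking a $q$-Weyl relation on eigenspaces,
can be found in Ito and Terwilliger \cite[Sections~7,~8]{affine}. The only
result that we use without proof is the existence of $L$.
\medskip

\noindent Section 2 sets up the objects that occur in the theorem. Section 3
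proves the identity for $H$. Sections 4 and 5 each contain one lemma of linear
algebra. Section 6 states and proves the main results.

\section{The maps $K$, $B$, $K^\dn$, $B^\dn$}

Nothing in this section is new. To keep the paper self-contained we include the
standard arguments, following \cite[Section~2]{twist} and
\cite[Section~4]{TD00}. Let $d+1$ be the number of eigenvalues of $A$, and put
\[
k_i=q^{d-2i}\qquad(i\in\mathbb Z).
\]
We have $d\ge1$, for otherwise an eigenvector of $A^*$ would span a submodule.

\begin{lemma}\label{lem:td}
There are an ordering $V_0,\dots,V_d$ of the eigenspaces of $A$ and a scalar
$a\ne0,\pm1$ such that $A$ acts on $V_i$ as $\theta_i=ak_i+a^{-1}k_i^{-1}$, and
$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$. Eigenspaces with an index out of range
are understood to be zero.
\end{lemma}

\begin{proof}
By \eqref{eq:DG}, the block of $A^*$ between distinct eigenvalues $\lambda,\mu$
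of $A$ is zero unless
\[
p(\lambda,\mu):=\lambda^2-(q^2+q^{-2})\lambda\mu+\mu^2+(q^2-q^{-2})^2=0.
\]
Join distinct eigenvalues when this equation holds. The resulting graph has
degrees at most two, and is connected by irreducibility. So it is a path or
cycle $\theta_0,\dots,\theta_d$; for a cycle, extend the sequence periodically.
Two distinct neighbours of $\lambda$ have sum $(q^2+q^{-2})\lambda$, whence
$\theta_i=ak_i+a'k_i^{-1}$ for some $a,a'\in\mathbb F$. From
$0=p(\theta_0,\theta_1)=(q^2-q^{-2})^2(1-aa')$ we get $aa'=1$. Such a sequence
is not periodic, since $q$ is not a root of unity. So the graph is a path.
Finally $a\ne a^{-1}$ because $\theta_0\ne\theta_d$.
\end{proof}

\noindent In the same way, order the eigenspaces $V_0^*,\dots,V_\delta^*$ of
$A^*$, with eigenvalues $\theta_i^*$, so that
\begin{equation}\label{eq:td}
AV_i^*\subseteq V_{i-1}^*+V_i^*+V_{i+1}^*.
\end{equation}
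Put $U_i=(V_0^*+\dots+V_i^*)\cap(V_i+\dots+V_d)$.

\begin{lemma}\label{lem:split}
We have $\delta=d$ and $V=U_0\oplus\dots\oplus U_d$. For $0\le i\le d$ we have
$(A-\theta_i)U_i\subseteq U_{i+1}$ and
\begin{equation}\label{eq:split}
U_0+\dots+U_i=V_0^*+\dots+V_i^*,\qquad U_i+\dots+U_d=V_i+\dots+V_d.
\end{equation}
\end{lemma}

\begin{proof}
Let $W_{i,j}=(\sum_{h\le i}V_h^*)\cap(\sum_{h\ge j}V_h)$. For $i,j\ge0$,
\[
(A-\theta_j)W_{i,j}\subseteq W_{i+1,j+1},\qquad
(A^*-\theta_i^*)W_{i,j}\subseteq W_{i-1,j-1},
\]
where eigenvalues with an index out of range may be chosen arbitrarily. Hence
$\sum_{i\ge0}W_{i,i+1}$ and $\sum_{i\ge0}W_{i,i}=\sum_iU_i$ are submodules. The
first lies in $V_1+\dots+V_d$, so it is zero. The second contains $V_0^*$, so it
is $V$. From $W_{\delta,\delta+1}=0$ we get $d\le\delta$, and by symmetry
$d=\delta$. In the inclusions
\[
U_0+\dots+U_i\subseteq V_0^*+\dots+V_i^*,\qquad
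U_{i+1}+\dots+U_d\subseteq V_{i+1}+\dots+V_d,
\]
the left sides together span $V$, and the right sides meet in $W_{i,i+1}=0$. So
both are equalities, and the sum of the $U_i$ is direct.
\end{proof}

\begin{definition}
Let $K$ act on $U_i$ as $k_i$ for $0\le i\le d$. The same construction gives $B$
when the ordering of the $V_i$ is reversed, $K^\dn$ when that of the $V_i^*$ is
reversed, and $B^\dn$ when both are reversed.
\end{definition}

\section{The Lusztig automorphism and the map $H$}

Let $H$ be the map that acts on $V_i$ as
\[
t_i=a^{2i}q^{2i(d-i)}\qquad(0\le i\le d).
\]
It is invertible and commutes with $A$. The next lemma and its method of proof
are due to Terwilliger \cite[Section~3]{twist}.

\begin{lemma}\label{lem:L}
On $V$ we have $L^{\pm1}(X)=H^{\mp1}XH^{\pm1}$ for all $X\in\mathcal O_q$. In
particular, the $\theta_i^*$-eigenspace of $L^{\pm1}(A^*)$ is
$V_i^\pm:=H^{\mp1}V_i^*$.
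\end{lemma}

\begin{proof}
It is enough to check that $L(A^*)=H^{-1}A^*H$. On the two sides, the block of
$A^*$ from $V_j$ to $V_i$ is multiplied by
\[
1+\frac{\theta_i-\theta_j}{q-q^{-1}}\cdot
\frac{q\theta_i-q^{-1}\theta_j}{q^2-q^{-2}}
\qquad\text{and}\qquad \frac{t_j}{t_i}
\]
respectively. If $|i-j|>1$ the block is zero. If $i=j$ both scalars are $1$. If
$|i-j|=1$ they are $1+(x-x^{-1})x$ and $x^2$, where $x=(aq^{d-i-j})^{j-i}$.
\end{proof}

\noindent We now give the new proof of the conjugation formulas
\cite[Proposition~6.1]{twist}.

\begin{proposition}\label{prop:key}
We have
\begin{equation}\label{eq:key}
A=aK+a^{-1}HK^{-1}H^{-1}=a^{-1}B+aHB^{-1}H^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Write $A=aK+a^{-1}K^{-1}+R$. By Lemma~\ref{lem:split}, $RU_i\subseteq U_{i+1}$,
and in particular $RU_d=0$. Define a linear map $G$ by
\[
Gu=\sum_{s=r}^d g_{s,r}R^{s-r}u\quad(u\in U_r),\qquad
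g_{s,r}=\frac{(aq^d)^{r+s}\,q^{-2rs}}{\prod_{j=1}^{s-r}(1-q^{2j})}.
\]
Then $g_{r,r}=t_r$. Taking ratios of adjacent coefficients gives, for $r<s$,
\[
a(k_s-k_r)\,g_{s,r}=g_{s,r+1},\qquad
a^{-1}(k_s^{-1}-k_r^{-1})\,g_{s,r}=-g_{s-1,r}.
\]
Since $R^{s-r}u\in U_s$, these equations say, term by term, that
\begin{equation}\label{eq:two}
a[K,G]=GR,\qquad a^{-1}[K^{-1},G]=-RG.
\end{equation}
Adding them gives $[A,G]=GR-RG+[R,G]=0$. Thus $(G-t_r)V_r\subseteq V_r$. On the
other hand, $G-t_r$ maps $U_r+\dots+U_d$ into $U_{r+1}+\dots+U_d$, so
$(G-t_r)V_r\subseteq V_{r+1}+\dots+V_d$ by \eqref{eq:split}. Therefore
$(G-t_r)V_r=0$ for all $r$, that is, $G=H$. The second equation in
\eqref{eq:two} now reads
\[
a^{-1}HK^{-1}H^{-1}=a^{-1}K^{-1}+R=A-aK.
\]
Reversing the ordering of the $V_i$ replaces $a,K,H$ by $a^{-1},B,a^{-2d}H$, and
gives the other half of \eqref{eq:key}.
\end{proof}

\section{Flags and arrows}

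A \emph{flag} $F$ is a chain of subspaces
$0=F_{-1}\subsetneq F_0\subsetneq\dots\subsetneq F_d=V$. We put $F_{d+1}=V$.

\begin{definition}\label{def:arrow}
A map $X\in{\rm End}(V)$ \emph{starts at} $F$ if $(X-k_i)F_i\subseteq F_{i-1}$
for $0\le i\le d$. It \emph{ends at} $F$ if $(X-k_i^{-1})F_i\subseteq F_{i-1}$
for $0\le i\le d$. We write $X:F\to F'$ when $X$ starts at $F$ and ends at $F'$.
\end{definition}

\noindent The advantage of this definition is that it is affine in $X$: if $X$
and $X'$ both start at $F$, or both end at $F$, then so does $cX+(1-c)X'$ for
every scalar $c$.

\begin{lemma}\label{lem:arrow}
We have $X:F\to F'$ if and only if $X$ is diagonalizable with eigenvalues
$k_0,\dots,k_d$, and the corresponding eigenspaces $W_0,\dots,W_d$ satisfy
\[
F_i=W_0+\dots+W_i,\qquad F'_i=W_d+\dots+W_{d-i}\qquad(0\le i\le d).
\]
In that case $W_i=F_i\cap F'_{d-i}$, and $X$ is invertible with
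$X^{-1}:F'\to F$.
\end{lemma}

\begin{proof}
Let $X$ start at $F$. Then $(X-k_0)\cdots(X-k_i)$ kills $F_i$. The $k_j$ are
distinct, so $X$ is diagonalizable and $F_i\subseteq W_0+\dots+W_i$. Equality
holds because $k_j$ has multiplicity $\dim F_j/F_{j-1}$. The same argument
applies to $F'$, since $k_i^{-1}=k_{d-i}$. The converse and the last sentence
are immediate.
\end{proof}

\section{Equitable triples}

\begin{definition}
(See \cite[Definition~7.3]{twist}.) Invertible maps $X,Y,Z\in{\rm End}(V)$ form
an \emph{equitable triple} if they satisfy the three $q$-Weyl relations
\[
[X,Y]_q=[Y,Z]_q=[Z,X]_q=q-q^{-1}.
\]
\end{definition}

\begin{lemma}\label{lem:triangle}
Let $P,Q,S$ be flags, and let $X:P\to Q$, $Y:Q\to S$, $Z:S\to P$. Suppose that
some combination $\alpha X+\beta Z$ with $\alpha\beta\ne0$ maps $Q_i$ into
$Q_{i+1}$ and $S_i$ into $S_{i+1}$ for $0\le i\le d$. Then $X,Y,Z$ is an
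equitable triple.
\end{lemma}

\begin{proof}
Since $Z$ preserves $S_i$ and $X$ preserves $Q_i$, the hypothesis gives
$XS_i\subseteq S_{i+1}$ and $ZQ_i\subseteq Q_{i+1}$. By Lemma~\ref{lem:arrow}
the three maps are invertible, and the $k_i$-eigenspaces of $Z$ and $Y$ are
$Z_i=S_i\cap P_{d-i}$ and $Y_i=Q_i\cap S_{d-i}$. These intersections are zero
for $i=-1$ and $i=d+1$. Using in turn that $X$ starts at $P$, that $Z$ starts at
$S$, and that $X$ ends at $Q$, we obtain
\begin{align*}
(X-k_i^{-1})Z_i&\subseteq S_{i+1}\cap P_{d-i-1}=Z_{i+1},\\
(Z-k_i^{-1})Y_i&\subseteq Q_{i+1}\cap S_{d-i-1}=Y_{i+1},\\
(X-k_i^{-1})Y_i&\subseteq Q_{i-1}\cap S_{d-i+1}=Y_{i-1}.
\end{align*}
For $v\in Z_i$ write $Xv=k_i^{-1}v+w$ with $w\in Z_{i+1}$. Then
\[
[Z,X]_q\,v=(q-q^{-1})v+(qk_{i+1}-q^{-1}k_i)w=(q-q^{-1})v.
\]
The second inclusion gives $[Y,Z]_q=q-q^{-1}$ in the same way. For $v\in Y_i$
write $Xv=k_i^{-1}v+w$ with $w\in Y_{i-1}$. Then
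\[
[X,Y]_q\,v=(q-q^{-1})v+(qk_i-q^{-1}k_{i-1})w=(q-q^{-1})v.\qedhere
\]
\end{proof}

\section{The main results}

Let $[0]$ and $[d]$ be the flags whose $i$th members are $V_0+\dots+V_i$ and
$V_d+\dots+V_{d-i}$ respectively. Define $[0^*],[d^*]$ and $[0^\pm],[d^\pm]$
likewise from the eigenspaces $V_i^*$ of $A^*$ and $V_i^\pm$ of $L^{\pm1}(A^*)$.
Put
\[
M=\frac{aK-a^{-1}B}{a-a^{-1}},\qquad N=\frac{a^{-1}K^{-1}-aB^{-1}}{a^{-1}-a},
\]
and define $M^\dn,N^\dn$ by the same formulas with $K^\dn,B^\dn$ in place of
$K,B$.

\begin{theorem}\label{thm:main}
{\rm (Terwilliger \cite[Theorems~8.1--8.4]{twist}.)}
The maps $M,N,M^\dn,N^\dn$ are invertible. In each row of the following table,
\[
X:P\to Q,\qquad Y:Q\to S,\qquad Z:S\to P,
\]
and $X,Y,Z$ is an equitable triple.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|ccc}
 &P&Q&S&X&Y&Z\\ \hline
1&[d]&[0^-]&[0^*]&aA-a^2K&M^{-1}&K\\
2&[0]&[0^-]&[0^*]&a^{-1}A-a^{-2}B&M^{-1}&B\\
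3&[d]&[d^-]&[d^*]&aA-a^2K^\dn&(M^\dn)^{-1}&K^\dn\\
4&[0]&[d^-]&[d^*]&a^{-1}A-a^{-2}B^\dn&(M^\dn)^{-1}&B^\dn\\ \hline
5&[d]&[0^*]&[0^+]&K^{-1}&N^{-1}&a^{-1}A-a^{-2}K^{-1}\\
6&[0]&[0^*]&[0^+]&B^{-1}&N^{-1}&aA-a^2B^{-1}\\
7&[d]&[d^*]&[d^+]&(K^\dn)^{-1}&(N^\dn)^{-1}&a^{-1}A-a^{-2}(K^\dn)^{-1}\\
8&[0]&[d^*]&[d^+]&(B^\dn)^{-1}&(N^\dn)^{-1}&aA-a^2(B^\dn)^{-1}
\end{array}
\]
\end{theorem}

\begin{proof}
\emph{Rows 1 and 2.} By \eqref{eq:split} we have $K:[0^*]\to[d]$, and likewise
$B:[0^*]\to[0]$. The map $H$ fixes the flags $[0],[d]$ and carries $[0^*]$ to
$[0^-]$. So by \eqref{eq:key},
\begin{align*}
X_1&:=aA-a^2K=HK^{-1}H^{-1}:\ [d]\to[0^-],\\
X_2&:=a^{-1}A-a^{-2}B=HB^{-1}H^{-1}:\ [0]\to[0^-].
\end{align*}
The map $M$ is an affine combination in two ways:
\begin{equation}\label{eq:M}
M=\frac{aK-a^{-1}B}{a-a^{-1}}=\frac{aX_2-a^{-1}X_1}{a-a^{-1}}.
\end{equation}
The first expression shows that $M$ starts at $[0^*]$, and the second that it
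ends at $[0^-]$. By Lemma~\ref{lem:arrow}, $M$ is invertible and
$M^{-1}:[0^-]\to[0^*]$. This establishes the arrows.

In both rows $A$ is a combination of $X$ and $Z$ with nonzero coefficients. By
\eqref{eq:td}, $A$ maps each member of the flag $[0^*]$ into the next. The same
holds for $[0^-]=H[0^*]$, because $A$ commutes with $H$. By
Lemma~\ref{lem:triangle} both triples are equitable.

\emph{Rows 5 and 6.} Apply $T\mapsto H^{-1}TH$ to rows 1 and 2. The flags
$[0],[d],[0^-],[0^*]$ become $[0],[d],[0^*],[0^+]$. The maps $X_1,X_2$ become
$K^{-1},B^{-1}$, so $M$ becomes $N$ by \eqref{eq:M}. The maps
$K=a^{-1}A-a^{-2}X_1$ and $B=aA-a^2X_2$ become the entries $Z$ of rows 5 and 6.

\emph{Rows 3, 4, 7 and 8.} Reverse the ordering of the $V_i^*$ in rows 1, 2, 5
and 6. This leaves $a$ and $H$ unchanged.
\end{proof}

\noindent In \cite{twist} these results are stated as diagrams, and
Lemma~\ref{lem:arrow} provides the dictionary. A vertex of a diagram is a flag,
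and an oriented edge labelled $X$ from $F$ to $F'$ asserts exactly that
$X:F\to F'$. Reversing an edge inverts its label. The top vertices are
$[0^*],[d^*]$, the middle ones are $[0],[d]$, and the bottom ones are
$[0^\pm],[d^\pm]$. Thus Theorems 8.1 and 8.3 of \cite{twist} are the arrows in
rows 5--8 and rows 1--4 respectively, and Theorems 8.2 and 8.4 are the
corresponding equitable triples.
\medskip

\noindent Since \eqref{eq:quad} has not been used, we also obtain a proof of it
that involves neither $\psi$ nor $U_q(\mathfrak{sl}_2)$.

\begin{corollary}
{\rm (Bockting-Conrad \cite[Theorem~9.9]{bockting}.)} The maps $K,B$ satisfy
\eqref{eq:quad}.
\end{corollary}

\begin{proof}
Multiply $[M^{-1},K]_q=q-q^{-1}$ by $M$ on the left and on the right, to get
$[K-M,M]_q=0$. As $K-M$ is a nonzero scalar times $K-B$, this says that
$[K-B,\,aK-a^{-1}B]_q=0$. Expanding gives \eqref{eq:quad}.
\end{proof}

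\end{document}
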